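\documentclass[a4paper,11pt]{amsart}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\Mod}{\opname{Mod}}
\newcommand{\per}{\opname{per}}
\newcommand{\colim}{\opname{colim}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\sg}{\opname{sg}}
\newcommand{\sgh}{\widehat{\opname{Sg}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\liso}{\xleftarrow{\sim}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\overset{L}{\otimes}}
\newcommand{\ca}{{\mathscr A}}
\newcommand{\cb}{{\mathscr B}}
\newcommand{\cd}{{\mathscr D}}
\newcommand{\cm}{{\mathscr M}}
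\newcommand{\cp}{{\mathscr P}}
\newcommand{\cs}{{\mathscr S}}

\begin{document}

\title[A short proof of Keller's theorem]{A short proof of Keller's theorem on\\ singular Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller proved that the singular Hochschild cohomology of an algebra with
smooth bounded dg derived category agrees with the Hochschild cohomology
of its dg singularity category. We give a short proof of this theorem in
its full generality. It rests on the remark that the stupid truncations
of a complex form a direct system with colimit zero.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $k$, over which unadorned tensor products are
taken, and a $k$-algebra $A$ whose underlying $k$-module is projective.
Modules are right modules unless we say otherwise. In this introduction,
both $A$ and $A^e=A\ten A^{op}$ are right noetherian. Following Buchweitz
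\cite{Buchweitz86} and Orlov \cite{Orlov04}, one obtains the
{\em singularity category}
\[
\sg(A)=\cd^b(\mod A)/\per(A)
\]
by dividing the bounded derived category of finitely generated modules by
the perfect complexes. Forming the quotient at the differential graded
(dg) level \cite{Keller99,Drinfeld04} gives a dg category $\sg_{dg}(A)$.

Two graded algebras arise from this construction. The first is the
{\em singular Hochschild cohomology}
\[
HH^*_{sg}(A,A)=\End^*_{\sg(A^e)}(A),
\]
where $\End^*(X)=\bigoplus_{n\in\Z}\Hom(X,\Sigma^nX)$ and $\Sigma$ is the
shift. The second is the Hochschild cohomology of $\sg_{dg}(A)$. Here, for
a dg category $\ca$, we put $HH^*(\ca)=\End^*(I_\ca)$, where
$I_\ca:(L,M)\mapsto\ca(L,M)$ is viewed in the derived category of
$\ca^e=\ca\lten\ca^{op}$. One calls $\ca$ {\em smooth} if $I_\ca$ is a
perfect, or equivalently compact, object of this category. Wang
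\cite{Wang15,Wang18} found that singular Hochschild cohomology carries the
same kinds of higher structure as Hochschild cohomology. This led Keller
to the following comparison.

\begin{theorem}[Keller {\cite[Theorem 1.1]{Keller18}}]\label{thm:main}
Let $k$ have finite global dimension.
\begin{itemize}
\item[a)] One has a canonical homomorphism of graded algebras
\[
\Phi:HH^*_{sg}(A,A)\to HH^*(\sg_{dg}(A)).
\]
\item[b)] It is bijective whenever the dg category $\cd^b_{dg}(\mod A)$ is
smooth.
\end{itemize}
\end{theorem}

Elagin--Lunts--Schn\"urer \cite{ELS18} established the smoothness
hypothesis for large classes of algebras, among them the
finite-dimensional algebras over a perfect field. Hua--Keller
\cite{HuaKeller18} used the theorem to recover an isolated hypersurface
singularity from its dimension and its dg singularity category. Keller
also conjectured that $\Phi$ lifts to the level of $B_\infty$-algebras.
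This was studied by Chen--Li--Wang \cite{ChenLiWang25}, and a recent
preprint of Xi--Zhang \cite{XiZhang26} proves it for split
finite-dimensional algebras. We do not address the conjecture here.

Our aim is to simplify the proof of Theorem~\ref{thm:main}. Like Keller,
we send a complex $X$ of $A$-bimodules to the bimodule
\[
HX:(L,M)\mapsto\RHom_A(L,M\lten_AX)
\]
over the dg derived category. He then localizes in both variables and
controls the effect on morphisms through two auxiliary Verdier quotients
and an orthogonality argument in each variable. We localize only in the
variable $L$. The localization can then be written down: for a right
bounded complex $P$ of projective bimodules, it takes $HP$ to
\[
J=\colim_q H(\sigma_{\leq -q}P).
\]
The reason why $J$ is local is that $\colim_q\sigma_{\leq -q}P=0$.
Smoothness says that $HA$ is compact, so that $\Hom(HA,?)$ commutes with
the colimit defining $J$, and part b) follows.

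The functor $H$, its full faithfulness, its behaviour on projective
bimodules and the use of stupid truncations are due to Keller
\cite{Keller18}; we reprove what we need. Colimits similar to $J$ define
Wang's singular Hochschild complex \cite{Wang18} and the morphism
complexes of Chen--Wang's singular Yoneda dg category
\cite{ChenWang21,ChenWang23}, which is the closest precursor of $J$ known
to us. The description of a dg quotient by orthogonal ind-objects goes
back to \cite{Keller99,Drinfeld04}, and Booth \cite[4.7]{Booth18} notes
that for singularity categories, orthogonality amounts to having an
acyclic colimit. Playing compact objects against homotopy colimits is a
classical technique, cf.\ \cite{Neeman92}. Our contribution is to combine
these ideas with localization in a single variable.

Section~\ref{s:proof} contains the proof, which also covers Keller's
extension of the theorem to non noetherian algebras. In
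section~\ref{s:remarks}, we check that our map $\Phi$ is his and compare
the two arguments.

\section{The general statement and its proof}\label{s:proof}

\subsection{Dropping the noetherian hypotheses}
From now on, $k$ has finite global dimension and $A$ is any $k$-algebra
which is projective over $k$. Write $\cd^{pc}_{dg}(A)$ for the dg category
of those right bounded complexes of finitely generated projective
$A$-modules whose homology is bounded, and $\sg_{dg}(A)$ for its dg
quotient by the bounded complexes. For right noetherian $A$, the former is
a model of $\cd^b_{dg}(\mod A)$. Let $\sgh(A^e)$ be the Verdier quotient of
$\cd^b(\Mod A^e)$ by the objects isomorphic to bounded complexes of
projective bimodules, not necessarily finitely generated.

\begin{theorem}[Keller {\cite[Theorem 2.3]{Keller18}}]\label{thm:general}
One has a canonical homomorphism of graded algebras
\[
\Phi:\End^*_{\sgh(A^e)}(A)\to HH^*(\sg_{dg}(A)),
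\]
which is bijective whenever $\cd^{pc}_{dg}(A)$ is smooth.
\end{theorem}

We prove Theorems \ref{thm:main} and \ref{thm:general} together.

\subsection{Localization in one variable}\label{ss:localization}
Beyond the formalism of derived categories of dg modules \cite{Keller94},
we use the following basic property of dg quotients
\cite[Proposition~4.6]{Drinfeld04}:
\begin{quote}
If $\ca\to\ca/\cb$ is a dg quotient, then the restriction functor
$\cd(\ca/\cb)\to\cd(\ca)$ is fully faithful, and its essential image
consists of the dg modules whose values at the objects of $\cb$ are
acyclic.
\end{quote}

Choose a cofibrant resolution $\cm\to\cd^{pc}_{dg}(A)$ which is the
identity on objects \cite{Tabuada05}. (Over a field, one may work with
$\cd^{pc}_{dg}(A)$ itself.) Let $\cp\subset\cm$ be the full subcategory of
bounded complexes and $p:\cm\to\cs=\cm/\cp$ the quotient constructed in
\cite[3.1]{Drinfeld04}. Thus $\cs$ is a model of $\sg_{dg}(A)$.

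The morphism complexes of $A$, $\cm$ and $\cs$ are cofibrant over $k$.
Hence their tensor products need not be derived, and a cofibrant bimodule
over two of them remains cofibrant when one variable is fixed. Derived
tensor and Hom functors in one variable, and their adjunction morphisms,
may therefore be computed with the other variable fixed. In particular,
the property quoted above holds for bimodules, in either variable.

Our bimodules $N(L,M)$ are contravariant in $L$ and covariant in $M$.
Consider the functors
\[
\cd(\cm^e)\xrightarrow{\ \lambda\ }\cd(\cs\ten\cm^{op})
\xleftarrow{\ \rho\ }\cd(\cs^e),
\]
where $\rho$ is restriction along $p$ in the second variable and $\lambda$
is left adjoint to restriction along $p$ in the first one:
\[
(\lambda N)(?,M)=N(?,M)\lten_\cm\cs .
\]
They have the following properties.
\begin{itemize}
\item[(1)] The functor $\rho$ is fully faithful, and $p$ induces an
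isomorphism $\lambda I_\cm\iso\rho I_\cs$.
\item[(2)] If $N(A,M)$ is acyclic for all $M\in\cm$, then
$\Hom(N',N)\iso\Hom(\lambda N',\lambda N)$ for all $N'\in\cd(\cm^e)$.
\end{itemize}
Indeed, (1) follows from the quoted property for $p^{op}$ and from
$\cm(?,M)\lten_\cm\cs=\cs(?,pM)$. In (2), the complex $N(L,M)$ is acyclic
for all $L\in\cp$, since such an $L$ is obtained from $A$ by shifts, cones
and direct summands. So $N$ lies in the essential image of the fully
faithful right adjoint of $\lambda$, which gives the claim.

\subsection{Construction of $\Phi$}
For a complex $X$ of $A$-bimodules, define a dg $\cm$-bimodule $HX$ by
\[
(HX)(L,M)=\Hom_A(L,M\ten_AX).
\]
As $L$ and $M$ are right bounded complexes of projective modules, $H$
preserves quasi-isomorphisms and defines a triangle functor
$\cd(A^e)\to\cd(\cm^e)$. The resolution $\cm\to\cd^{pc}_{dg}(A)$ provides
an isomorphism $I_\cm\iso HA$. We put $T=\lambda H$.

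\begin{lemma}\label{lemma:projectives}
The functor $T$ vanishes on bounded complexes of projective bimodules.
\end{lemma}

\begin{proof}
It is enough to treat a free bimodule $X=A\ten V\ten A$, with $V$ a free
$k$-module. Fix $M\in\cm$. It is a right bounded complex of projective
$k$-modules with bounded homology. As $k$ has finite global dimension, $M$
is homotopy equivalent over $k$ to a bounded complex of projective
$k$-modules. So $M\ten_AX=M\ten V\ten A$ is homotopy equivalent to a
bounded complex $Q$ of projective $A$-modules, and
\[
(TX)(?,M)\cong\Hom_A(?,Q)\lten_\cm\cs .
\]
The right hand side is a triangle functor of $Q$. To see that it vanishes,
we may thus assume that $Q$ is a free module. Since the objects of $\cm$
have finitely generated components, $\Hom_A(?,Q)$ is then a direct sum of
copies of $\Hom_A(?,A)\cong\cm(?,A)$. Finally,
$\cm(?,A)\lten_\cm\cs=\cs(?,pA)$ is acyclic because $A$ lies in $\cp$.
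\end{proof}

Thus $T$ induces a triangle functor on $\sgh(A^e)$, which we still call
$T$. By property (1), we have $TA\cong\rho I_\cs$, and we define $\Phi$ as
the composition of graded algebra homomorphisms
\[
\End^*_{\sgh(A^e)}(A)\xrightarrow{\ T\ }\End^*(TA)\cong\End^*(\rho I_\cs)
\liso\End^*(I_\cs)=HH^*(\cs).
\]
In the setting of Theorem~\ref{thm:main}, we use the same formula with
$\sg(A^e)$ in place of $\sgh(A^e)$.

\subsection{Bijectivity of $\Phi$}
We first compute morphisms after applying $H$, then after applying $T$.

\begin{lemma}\label{lemma:H}
The functor $H:\cd(A^e)\to\cd(\cm^e)$ is fully faithful.
\end{lemma}

\begin{proof}
Let $U$ be the $\cm$-$A$-bimodule $M\mapsto M$. Then $H$ is the
composition
\[
\cd(A^e)\xrightarrow{\ U\ten_A?\ }\cd(A\ten\cm^{op})
\xrightarrow{\ \Hom_A(U,?)\ }\cd(\cm^e).
\]
The first functor has the right adjoint $\RHom_{\cm^{op}}(U,?)$ and the
second one has the left adjoint $?\lten_\cm U$. The element $1\in U(A)$
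defines a quasi-isomorphism of left $\cm$-modules $\cm(A,?)\to U$. By the
Yoneda lemma, both adjoints are therefore given, on underlying complexes,
by evaluation at $A\in\cm$. This identifies the unit of the first
adjunction with $X\to A\ten_AX$, $x\mapsto 1\ten x$, and the counit of the
second with $\Hom_A(A,Y)\to Y$, $g\mapsto g(1)$. Both are invertible, so
both functors are fully faithful.
\end{proof}

Let $P$ be a right bounded complex of projective bimodules. For $q\geq0$,
let $P_q=\sigma_{\leq -q}P$ be its quotient by the subcomplex formed by
the components of degree $>-q$. The projections make
\[
P_0\to P_1\to P_2\to\cdots
\]
into a direct system of complexes with colimit zero. The kernel of the
projection $s_q:P\to P_q$ is a bounded complex of projective bimodules, so
$Ts_q$ is invertible by Lemma~\ref{lemma:projectives}.

\begin{lemma}\label{lemma:key}
If $\cm$ is smooth, then $f\mapsto(Ts_q)^{-1}\circ Tf$ defines a bijection
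\[
\theta:\colim_q\Hom_{\cd(A^e)}(A,P_q)\to\Hom(TA,TP).
\]
\end{lemma}

\begin{proof}
Let $J=\colim_qHP_q$, the colimit being taken in dg bimodules. The exact
sequence
\[
0\to\bigoplus_qHP_q\xrightarrow{\ 1-\mathrm{shift}\ }\bigoplus_qHP_q
\to J\to0
\]
shows that $\colim_qF(HP_q)\iso F(J)$ for each homological functor $F$
from $\cd(\cm^e)$ to abelian groups which commutes with direct sums. This
applies to the homology groups of $(\lambda\,?)(L,M)$. Since all the
$Ts_q$ are invertible, it follows that the canonical morphism
$j:TP\to\lambda J$ is invertible. Now $f\mapsto j\circ\theta(f)$ is the
composition
\begin{align*}
\colim_q\Hom(A,P_q)&\xrightarrow{\ H\ }\colim_q\Hom(HA,HP_q)\\
&\longrightarrow\Hom(HA,J)\xrightarrow{\ \lambda\ }\Hom(TA,\lambda J).
\end{align*}
The first map is bijective by Lemma~\ref{lemma:H}. The second is bijective
because $HA\cong I_\cm$ is compact, so that we may take $F=\Hom(HA,?)$.
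The third is bijective by property (2), because
\[
J(A,M)=\colim_q(M\ten_AP_q)=M\ten_A\colim_qP_q=0
\]
for all $M\in\cm$.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{thm:main} and \ref{thm:general}]
Let $\cm$ be smooth. We show that
\[
T:\Hom_{\sgh(A^e)}(A,X)\to\Hom(TA,TX)
\]
is bijective for every $X\in\cd^b(\Mod A^e)$. Taking $X=\Sigma^nA$ then
shows that $\Phi$ is bijective.

For surjectivity, replace $X$ with a projective resolution $P$. The $s_q$
are invertible in $\sgh(A^e)$, and by Lemma~\ref{lemma:key} each morphism
$TA\to TP$ has the form $T(s_q^{-1}f)$.

For injectivity, write an element of the kernel as a fraction $s^{-1}f$,
where $f:A\to P$ and $s:X\to P$ are morphisms of $\cd^b(\Mod A^e)$ and $P$
is a right bounded complex of projective bimodules. Then
$\theta(s_0f)=Tf=0$. By Lemma~\ref{lemma:key}, we have $s_qf=0$ for some
$q$. Hence $f$ vanishes in $\sgh(A^e)$.

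If $A^e$ is right noetherian, $\cd^b(\mod A^e)$ is a full subcategory of
$\cd(A^e)$, and the same argument applies to $\sg(A^e)$ when we choose the
complexes $P$ with finitely generated components.
\end{proof}

\section{Remarks on the original proof}\label{s:remarks}

\subsection{The two maps agree}
Through the quasi-isomorphisms $\cm(A,A)\to A$ and $\cm(A,?)\to U$, the
two factors of $H$ in the proof of Lemma~\ref{lemma:H} become the functors
called $G^*$ and $F^!$ in \cite[2.5]{Keller18}. Keller's map is induced by
the composition of $H$ with induction from $\cm^e$ to $\cs^e$. This
induction functor is $\lambda'\lambda$, where $\lambda'$ is left adjoint
to $\rho$. Since $\rho$ is fully faithful, the counit
$\lambda'\rho I_\cs\to I_\cs$ is invertible and $\lambda'$ induces the
inverse of the bijection $\End^*(I_\cs)\to\End^*(\rho I_\cs)$. So his map
is our $\Phi$.

\subsection{What is no longer needed}
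Keller presents $\cs^e$ as a quotient of $\cm^e$ by
$\cp\ten\cm^{op}+\cm\ten\cp^{op}$ and uses the resulting description of
$\per(\cs^e)$. By an induction with the octahedral axiom, he embeds
$\per(\cm^e)/\per(\cp^e)$ in a Verdier quotient of $\cd(\cm^e)$. He then
shows by a calculation with fractions that in $\per(\cm^e)/\per(\cp^e)$,
the object $I_\cm$ is right orthogonal to the representable bimodules
coming from $\cm\ten\cp^{op}$ and from $\cp\ten\cm^{op}$.
Lemma~\ref{lemma:key} replaces all of these steps. Nor do we need his
preliminary Lemmas~2.2 and~2.4 on $\sgh$, and in place of the comparison of
adjoints in his Lemma~2.6, the weaker Lemma~\ref{lemma:projectives}
suffices. A chain of isomorphisms between colimits, close to the one in
Lemma~\ref{lemma:key}, appears in \cite[section~3]{Keller18} as a
consequence of his proof. Moving the colimit inside, to form $J$, is what
allows one to prove it directly.

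\end{document}
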